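\documentclass[11pt,twoside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thma}{Theorem}[section]
\newtheorem{lemma}[thma]{Lemma}
\newtheorem{defi}[thma]{Definition}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\W}{\mathtt{W}}
\newcommand{\B}{\mathtt{B}}
\newcommand{\ww}{\mathtt{w}}
\newcommand{\bb}{\mathtt{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbf{p}}

\begin{document}

\title[The two-periodic coupling function]{A short derivation of the coupling function of the two-periodic Aztec diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chhita and Young computed the generating function of the inverse Kasteleyn matrix of the two-periodic Aztec diamond, using domino shuffling and computer algebra. We prove their theorem with elementary linear algebra. When the diamond grows by one row and one column, the boundary values of the inverse change by a matrix of rank one, and the polynomial describing this change can be written down directly. The proof is self-contained, can be checked by hand, and covers diamonds of every even size.
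\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Terminology}
A domino tiling of the \emph{Aztec diamond} \cite{EKLP} can be viewed as a perfect matching, or \emph{dimer covering}, of a bipartite subgraph of the square lattice. Given positive edge weights, the \emph{dimer model} picks a covering with probability proportional to the product of its weights. The model is encoded by a signed adjacency matrix $K$, the \emph{Kasteleyn matrix} \cite{Kas}. Its local statistics are determined by the minors of $K^{-1}$ \cite{Ken97}, which is called the \emph{coupling function}. In the \emph{two-periodic weighting}, two weights $a$ and $b$ alternate in a checkerboard pattern. Large random tilings then display solid, liquid and gaseous regions in the sense of \cite{KOS}.

\subsection{Known formulas}
Helfgott \cite{Hel} found $K^{-1}$ for uniform weights. The two-periodic case is the main theorem of Chhita and Young \cite[Theorem 6.2, with Lemma 6.1]{CY}, which gives a generating function in four variables for all entries of $K^{-1}$ when the size is a multiple of four. Their proof tracks two boundary defects through four rounds of domino shuffling, diagonalizes the resulting $4\times4$ recurrence by computer, and restores the signs by a separate argument. Chhita and Johansson \cite{CJ} turned this result into double contour integrals.

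Other routes to contour integrals have since been found. Duits and Kuijlaars \cite{DK} use non-intersecting paths, matrix valued orthogonal polynomials and a Riemann--Hilbert problem. Berggren and Duits \cite{BD} use block Toeplitz matrices and Wiener--Hopf factorization; see also \cite{BB,CD}. The most direct of these routes is that of Boutillier and de Tili\`ere \cite{BdT}, extended in \cite{BBG}. It rewrites the weights in terms of theta functions and prime forms on a Riemann surface, and then verifies an integral formula on that surface. These methods reach more general weights and are well suited to asymptotics. Each needs a substantial framework, and their formulas have a different form from the one in \cite{CY}.

\subsection{Purpose}
We give a proof of the two-periodic theorem of \cite{CY}, in its original form, which uses only polynomials in one variable and $2\times 2$ matrices. It relies on no earlier result: even the invertibility of $K$ comes out of the argument. We also obtain a formula for every even size. The biased and $q^{\mathrm{vol}}$ weightings, which are the subject of separate theorems in \cite{CY}, are not considered here.

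\subsection{Explicit inversion of Kasteleyn matrices}
We leave the graph and its weights unchanged, and place the diamond of size $s$ in the corner of the diamond of size $s+1$. Corresponding columns of the two inverses solve the same equations, so their difference solves the homogeneous equations on the intermediate $(s+1)\times s$ rectangle. Those equations have a single solution up to scaling. Hence the boundary values of $K^{-1}$ are a sum of rank one terms, one for each $s$. For two-periodic weights, the solution for $s+2$ is obtained from the solution for $s$ by multiplying by $1-t^2$ and adding a row at each end.

Several ingredients have precedents. A rank one increment is what the classical formula for the inverse of a bordered matrix produces, and triangular factorizations underlie \cite{DK,BD,CD}. For uniform weights, the placement probabilities in consecutive diamonds are known to differ by a product of two Krawtchouk polynomials \cite[Proposition 2]{CEP}, a result credited there to Gessel, Ionescu and Propp. Kuo \cite{Kuo} compares nested diamonds by graphical condensation. When $ab=1$, our matrix $RR'$ is conjugate to a scalar multiple of the transfer matrix in \cite{DK}. Finally, the passage from the boundary to the interior by means of $K^*K$ is the idea of \cite{CY}, who refer to \cite{Ken00}; here we only shorten its execution. Our contribution is the direct computation of the boundary values in Lemmas~\ref{lem:rankone} and~\ref{lem:null}.

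\subsection{Overview of the Paper}
Section~\ref{sec:notation} rewrites the Kasteleyn matrix in terms of polynomials. Section~\ref{sec:general} proves the rank one recurrence and illustrates it on the uniform measure. Section~\ref{sec:two} states and proves the theorem. Appendix~\ref{app} compares our closed form for the matrix $\mathbf N$ with the table in \cite{CY}.

\section{Notation and Background Information}\label{sec:notation}

We use the coordinates of \cite{CY}, and write $\ii=\sqrt{-1}$, $e_1=(1,1)$ and $e_2=(-1,1)$. A point of $\mathbb Z^2$ is a white vertex if its coordinates are (odd, even) and a black vertex if they are (even, odd). Two vertices are adjacent if they differ by $\pm e_1$ or $\pm e_2$. The Aztec diamond of size $n$ has the vertices
\begin{align*}
\W^{(n)}&=\{(2i+1,2k):0\le i<n,\ 0\le k\le n\},\\
\B^{(n)}&=\{(2l,2j+1):0\le l\le n,\ 0\le j<n\}.
\end{align*}

Every edge borders exactly one face whose center has the form $(2i+1,2j+1)$, and we give the four edges of that face a common weight $c(i,j)>0$. We assume throughout that $c(i,j)=c(j,i)$. For $y$ black and $x$ white, let $\mathbb K(y,x)$ be the weight of the edge if $x-y=\pm e_1$, $\ii$ times the weight if $x-y=\pm e_2$, and zero otherwise. The Kasteleyn matrix $K_n$ is the restriction of $\mathbb K$ to $\B^{(n)}\times\W^{(n)}$. The reflection $\tau(x_1,x_2)=(x_2,x_1)$ exchanges the two colors and satisfies
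\begin{equation}\label{eq:tau}
\mathbb K(y,x)=\mathbb K(\tau x,\tau y).
\end{equation}

We record a function $u$ on $\W^{(n)}$ by its \emph{rows}
\[
u_k(t)=\ii^{k}\sum_{i=0}^{n-1}u(2i+1,2k)\,(-\ii t)^i,\qquad 0\le k\le n,
\]
which can be arbitrary polynomials of degree less than $n$. Let $D_j$ be the linear map on polynomials which multiplies $t^i$ by $c(i,j)$. It is invertible and preserves degrees. Taking $u=0$ outside $\W^{(n)}$, we have
\begin{align*}
(K_nu)(2l,2j+1)={}&c(l,j)\big(u(2l+1,2j+2)+\ii\,u(2l+1,2j)\big)\\
&+c(l-1,j)\big(\ii\,u(2l-1,2j+2)+u(2l-1,2j)\big).
\end{align*}
Multiplying by $\ii^{j+1}(-\ii t)^l$ and summing over $l$ gives, for $0\le j<n$,
\begin{equation}\label{eq:row}
(1+t)D_ju_{j+1}-(1-t)D_ju_j=\ii^{j+1}\sum_{l=0}^{n}(K_nu)(2l,2j+1)\,(-\ii t)^l .
\end{equation}
The left-hand side has the same form for every $n$.

When $K_n$ is invertible, its \emph{boundary generating function} is
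\begin{equation}\label{eq:H}
H_n(t,v)=\ii\sum_{i,j=0}^{n-1}K_n^{-1}\big((2i+1,0),(0,2j+1)\big)\,(-\ii t)^i(-\ii v)^j .
\end{equation}
By \eqref{eq:tau}, it is symmetric in $t$ and $v$. We regard the empty matrix $K_0$ as invertible, with $H_0=0$. We write $[t^i]f$ for the coefficient of $t^i$ in $f$.

\section{General Boundary Recurrence}\label{sec:general}

\subsection{The recurrence}
In this section we compare $H_{s+1}$ with $H_s$.

\begin{defi}
A \emph{null sequence of order $s$} is a sequence $\phi=(\phi_0,\dots,\phi_s)$ of polynomials of degree at most $s$ such that
\begin{equation}\label{eq:null}
(1+t)D_j\phi_{j+1}=(1-t)D_j\phi_j\qquad\text{for }0\le j<s.
\end{equation}
It is \emph{monic} if $[t^s]\phi_0=1$. We set $h(\phi)=2\,(D_s\phi_s)(-1)$.
\end{defi}

\begin{lemma}\label{lem:rankone}
Suppose that $K_s$ is invertible and that $\phi$ is a monic null sequence of order $s$ with $h(\phi)\ne0$. Then $K_{s+1}$ is invertible and
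\[
H_{s+1}(t,v)-H_s(t,v)=\frac{\phi_0(t)\,\phi_0(v)}{h(\phi)}.
\]
\end{lemma}

\begin{proof}
We first show that every null sequence $\psi$ of order $s$ is a multiple of $\phi$. After subtracting a multiple of $\phi$, we may assume that $\deg\psi_0<s$. By \eqref{eq:null}, all the $\psi_k$ then have degree less than $s$, so they are the rows of a function on $\W^{(s)}$. By \eqref{eq:row}, this function lies in the kernel of $K_s$, and so it vanishes.

Next, suppose that $K_{s+1}u$ equals $\gamma$ at the vertex $(0,2s+1)$ and zero elsewhere. The equations \eqref{eq:row} with $j<s$ say that $(u_0,\dots,u_s)$ is a null sequence, so it equals $\lambda\phi$ for some $\lambda$. The remaining equation is
\[
(1+t)D_su_{s+1}-\lambda(1-t)D_s\phi_s=\ii^{s+1}\gamma ,
\]
and setting $t=-1$ gives $\lambda=\ii^{s-1}\gamma/h(\phi)$. If $\gamma=0$, then $\lambda=0$ and hence $u_{s+1}=0$. This proves that $K_{s+1}$ is invertible. If $\gamma=1$, then $u$ is the column $K_{s+1}^{-1}(\,\cdot\,,(0,2s+1))$, and therefore
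\begin{equation}\label{eq:top}
[v^s]H_{s+1}(t,v)=\ii(-\ii)^su_0(t)=\frac{\phi_0(t)}{h(\phi)}.
\end{equation}

Finally, fix $p<s$ and consider the columns of $K_{s+1}^{-1}$ and $K_s^{-1}$ indexed by $(0,2p+1)$. For $0\le j<s$, both satisfy \eqref{eq:row} with the right-hand side $\ii^{j+1}\delta_{j=p}$. The differences of their rows $0,\dots,s$ thus form a null sequence, and so $[v^p](H_{s+1}-H_s)$ is a multiple of $\phi_0(t)$. Together with \eqref{eq:top}, this gives
\[
H_{s+1}(t,v)-H_s(t,v)=\phi_0(t)\,g(v)
\]
for a polynomial $g$ with $[v^s]g=1/h(\phi)$. By symmetry, $\phi_0(t)g(v)=g(t)\phi_0(v)$. Comparing the coefficients of $t^s$ gives $g=\phi_0/h(\phi)$.
\end{proof}

\subsection{Uniform measure case}
If all weights are $1$, then $\phi_k=(1-t)^k(1+t)^{s-k}$ defines a monic null sequence of order $s$ with $h(\phi)=2^{s+1}$. Hence
\[
H_n(t,v)=\sum_{s=0}^{n-1}\frac{(1+t)^s(1+v)^s}{2^{s+1}},
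\]
which is the boundary generating function found in \cite[Section 3]{CY}. The two-periodic case will be a $2\times2$ matrix version of this geometric series.

\section{Two-Periodic Weighting}\label{sec:two}

From now on, $c(i,j)=a$ if $i+j$ is even and $c(i,j)=b$ if $i+j$ is odd, where $a,b>0$. For even $n$, $K_n$ is the matrix $K$ of \cite[Section 6]{CY}. A prime denotes the interchange of $a$ and $b$, and $[i]_2=i\bmod 2$. The entries of vectors in $\mathbb C^2$ and of $2\times2$ matrices are indexed by $0$ and $1$.

We begin with the boundary values. Let
\[
\kappa=\frac{2(a^2+b^2)}{ab},\qquad
R(w)=\begin{pmatrix}1+w&2bw/a\\ 2a/b&1+w\end{pmatrix},
\]
and define vectors $\p_s(w)$ and positive numbers $h_s$ by
\begin{equation}\label{eq:ph}
\begin{aligned}
\p_0&=\begin{pmatrix}1\\0\end{pmatrix},&\p_1&=\begin{pmatrix}b/a\\1\end{pmatrix},&\p_{s+2}&=R\,\p_s',\\
h_0&=2a,&h_1&=\frac{2(a^2+b^2)}{a},&h_{s+2}&=\kappa\,h_s'.
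\end{aligned}
\end{equation}
To state the formula of \cite{CY}, put $Q(w)=(a^4+b^4)w+a^2b^2(1+w^2)$ and, for $k,l\in\{0,1\}$,
\[
\beta_l(w)=\frac{(a^2+b^2)\sqrt w-(-1)^l\sqrt{Q(w)}}{\sqrt{2ab(a^2+b^2)}},\qquad
\alpha_k^r(w)=\frac{\beta_0(w)^{2r}+(-1)^k\beta_1(w)^{2r}}{4\sqrt{ab}\,(a^2+b^2)\big(\sqrt w\sqrt{Q(w)}\big)^k}.
\]
The formula also involves a $4\times4$ matrix $\mathbf N(w,z)$ of polynomials. It is tabulated in \cite{CY}, and we define it in closed form (see Appendix~\ref{app}). Let
\[
J(w)=\begin{pmatrix}(a^2-b^2)w&-abw(1+w)\\-ab(1+w)&(b^2-a^2)w\end{pmatrix},\qquad
V(w,z)=4ab(a^2+b^2)^2\sum_{s=0}^3\frac{\p_s(w)\p_s(z)^T}{h_s},
\]
and for $\eps,\delta,k,l\in\{0,1\}$ set
\begin{equation}\label{eq:N}
\mathbf N_{2\eps+\delta+1,\,2k+l+1}(w,z)=\Big(J(w)^k\,V(w,z)\,\big(J(z)^T\big)^l\Big)_{\eps\delta}.
\end{equation}

\begin{lemma}\label{lem:boundary}
The matrix $K_n$ is invertible for every $n$. For $0\le i,j<n$, the entry $L(a,b,i,j)=K_n^{-1}((2i+1,0),(0,2j+1))$ is given by
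\begin{equation}\label{eq:Lall}
L(a,b,i,j)=-\ii^{i+j+1}\,\big[w^{\lfloor i/2\rfloor}z^{\lfloor j/2\rfloor}\big]\sum_{s=0}^{n-1}\frac{\big(\p_s(w)\p_s(z)^T\big)_{[i]_2[j]_2}}{h_s}.
\end{equation}
In particular, when $n=4m$,
\begin{multline}\label{eq:L4m}
L(a,b,i,j)=\frac{-\ii^{i+j+1}}{(2\pi\ii)^2}\int_{|z|=1}\int_{|w|=1}\\
\sum_{r=0}^{m-1}\sum_{k,l\in\{0,1\}}\frac{\mathbf N_{2[i]_2+[j]_2+1,\,2k+l+1}(w,z)\,\alpha_k^r(w)\,\alpha_l^r(z)}{w^{\lfloor i/2\rfloor+1}\,z^{\lfloor j/2\rfloor+1}}\,dw\,dz .
\end{multline}
\end{lemma}

For the full generating function, let $n$ be even and $b=1$. Write $K$, $\W$, $\B$ for $K_n$, $\W^{(n)}$, $\B^{(n)}$. A vertex $x$ has \emph{type} $\eps(x)\in\{0,1\}$ if $x_1+x_2\equiv2\eps(x)+1\pmod4$. With $\ww^x=w_1^{x_1}w_2^{x_2}$ and $\bb^y=b_1^{y_1}b_2^{y_2}$, set
\[
G(\ww,\bb)=\sum_{x\in\W}\sum_{y\in\B}K^{-1}(x,y)\,\ww^x\bb^y .
\]
Let $f(t)=1+t+\dots+t^{n/2-1}$ and, for $\eps\in\{0,1\}$,
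\begin{align*}
c_\partial(w_1,w_2)&=2(1+a^2)+a(w_1^2+w_1^{-2})(w_2^2+w_2^{-2}),\\
s_{\eps,0}(w_1,w_2)&=-a(w_1^2+w_1^{-2})w_2^{-2}-a\ii(w_1^2-w_1^{-2})-2a^{2\eps},\\
s_{\eps,2n}(w_1,w_2)&=w_2^{2n}\big(-a(w_1^2+w_1^{-2})w_2^{2}+a\ii(w_1^2-w_1^{-2})-2a^{2(1-\eps)}\big).
\end{align*}
We also need
\begin{align*}
d_{\mathrm{faces}}&=f(w_1^4b_1^4)f(w_2^4b_2^4)\,w_1b_2\big(a+w_1^2b_1^2+w_2^2b_2^2(1+aw_1^2b_1^2)\big)\big(w_2^2+b_1^2-\ii(1+w_2^2b_1^2)\big),\\
d_{\mathrm{out}}&=f(w_2^4b_2^4)\,b_2\Big((1-\ii w_2^2)w_1^{-1}(1+aw_2^2b_2^2)+(w_2^2-\ii)w_1^{2n+1}b_1^{2n}(a+w_2^2b_2^2)\Big),\\
d_{\mathrm{sides}}&=\sum_{\eps\in\{0,1\}}\sum_{k\in\{0,2n\}}s_{\eps,k}(w_1,w_2)\,w_1^{2\eps+1}b_1^{2\eps}b_2^{k-1}\Big(a^{1-\eps}b_2^2(b_1^2-\ii)+a^{\eps}(1-\ii b_1^2)\Big),
\end{align*}
and
\[
d(\ww,\bb)=d_{\mathrm{faces}}+d_{\mathrm{out}}-\frac{d_{\mathrm{sides}}\,f(w_1^4b_1^4)}{c_\partial(b_1,b_2)} .
\]
For $n=4m$, the following is \cite[Theorem 6.2]{CY}.

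\begin{thma}\label{thm:main}
For $n$ even and $b=1$,
\begin{equation}\label{eq:main}
\begin{split}
G(\ww,\bb)={}&\frac{d(\ww,\bb)}{c_\partial(w_1,w_2)}\\
&+\sum_{\substack{x\in\W\\x_2\in\{0,2n\}}}\ \sum_{\substack{y\in\B\\y_1\in\{0,2n\}}}
\frac{s_{\eps(x),x_2}(w_1,w_2)\,s_{\eps(y),y_1}(b_2,b_1)}{c_\partial(w_1,w_2)\,c_\partial(b_1,b_2)}\,K^{-1}(x,y)\,w_1^{x_1}b_2^{y_2},
\end{split}
\end{equation}
where, with $L$ as in Lemma~\ref{lem:boundary},
\begin{equation}\label{eq:corners}
\begin{aligned}
K^{-1}((x_1,0),(0,y_2))&=L\big(a,1,\tfrac{x_1-1}2,\tfrac{y_2-1}2\big),\\
K^{-1}((x_1,0),(2n,y_2))&=\ii^{2n-1-x_1+y_2}\,L\big(1,a,n-\tfrac{x_1+1}2,\tfrac{y_2-1}2\big),\\
K^{-1}((x_1,2n),(0,y_2))&=\ii^{2n-1+x_1-y_2}\,L\big(1,a,\tfrac{x_1-1}2,n-\tfrac{y_2+1}2\big),\\
K^{-1}((x_1,2n),(2n,y_2))&=L\big(a,1,n-\tfrac{x_1+1}2,n-\tfrac{y_2+1}2\big).
\end{aligned}
\end{equation}
\end{thma}

We prove the lemma and the theorem in the next two subsections.

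\subsection{Boundary Generating Function}
By Lemma~\ref{lem:rankone}, our task is to find one null sequence of each order. We use two properties of the weights: $D_j$ commutes with multiplication by $t^2$, and $D_j'=D_{j+1}$.

Identify a polynomial $P_0(t^2)+tP_1(t^2)$ with the vector $(P_0(w),P_1(w))^T$, where $w=t^2$. Then $D_0=\operatorname{diag}(a,b)$, and multiplication by $t$ has the matrix $\left(\begin{smallmatrix}0&w\\1&0\end{smallmatrix}\right)$. Hence $R$ is the matrix of the operator $D_0^{-1}(1+t)^2D_0$.

\begin{lemma}\label{lem:null}
For each $s\ge0$ there is a monic null sequence $\phi$ of order $s$ with $\phi_0=\p_s$ and $h(\phi)=h_s$.
\end{lemma}

\begin{proof}
For $s=0$ take $\phi=(1)$. For $s=1$ take $\phi=(b/a+t,\ b/a-t)$, so that $D_0\phi_0=b(1+t)$, $D_0\phi_1=b(1-t)$ and $h(\phi)=2(b^2/a+a)$.

Suppose that the lemma holds for $s$, and let $\psi$ be the sequence it provides when $a$ and $b$ are interchanged. Thus $\psi$ satisfies \eqref{eq:null} with $D_{j+1}$ in place of $D_j$, and $\psi_0=\p_s'$ and $2(D_{s+1}\psi_s)(-1)=h_s'$. Define
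\[
\phi=\Big(D_0^{-1}(1+t)^2D_0\psi_0,\ \ (1-t^2)\psi_0,\ \dots,\ (1-t^2)\psi_s,\ \ D_{s+1}^{-1}(1-t)^2D_{s+1}\psi_s\Big).
\]
These $s+3$ polynomials have degree at most $s+2$. For $1\le j\le s$, equation \eqref{eq:null} is inherited from $\psi$. For $j=0$, both of its sides equal $(1-t)(1+t)^2D_0\psi_0$, and for $j=s+1$ both equal $(1+t)(1-t)^2D_{s+1}\psi_s$. So $\phi$ is a null sequence of order $s+2$. It is monic because $c(s+2,0)=c(s,0)$, and $\phi_0=R\p_s'=\p_{s+2}$.

To find $h(\phi)$, let $g=(1-t)^2D_{s+1}\psi_s$. Since $g(1)=0$ and $g(-1)=2h_s'$, the even and odd parts of $g$ both take the value $h_s'$ at $t=-1$. The operator $D_{s+2}D_{s+1}^{-1}$ multiplies one of these parts by $a/b$ and the other by $b/a$. Therefore
\[
h(\phi)=2\big(D_{s+2}D_{s+1}^{-1}g\big)(-1)=2\Big(\frac ab+\frac ba\Big)h_s'=h_{s+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Write $p_s(t)$ for the polynomial identified with $\p_s$. Since $h_s>0$, Lemmas~\ref{lem:rankone} and~\ref{lem:null} show by induction that $K_n$ is invertible and that
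\[
H_n(t,v)=\sum_{s=0}^{n-1}\frac{p_s(t)\,p_s(v)}{h_s}.
\]
By \eqref{eq:H}, $L(a,b,i,j)=-\ii^{i+j+1}[t^iv^j]H_n$. This proves \eqref{eq:Lall}.

It remains to group the terms in fours. By \eqref{eq:ph}, $\p_{s+4}=RR'\p_s$ and $h_{s+4}=\kappa^2h_s$. So with $M=RR'/\kappa$,
\begin{equation}\label{eq:geom}
\sum_{s=0}^{4m-1}\frac{\p_s(w)\p_s(z)^T}{h_s}=\frac1{4ab(a^2+b^2)^2}\sum_{r=0}^{m-1}M(w)^r\,V(w,z)\,\big(M(z)^T\big)^r .
\end{equation}
Here
\[
M=\frac1\kappa\begin{pmatrix}(1+w)^2+4b^2w/a^2&\kappa w(1+w)\\ \kappa(1+w)&(1+w)^2+4a^2w/b^2\end{pmatrix}=\mu I-\frac{J}{ab},
\]
where
\[
\mu=\frac{a^2b^2(1+w)^2+2(a^4+b^4)w}{2ab(a^2+b^2)} .
\]
With $q=\sqrt w\sqrt{Q(w)}$, we have $J^2=q^2I$ and $\beta_l^2=\mu-(-1)^lq/(ab)$. Thus $M$ acts as $\beta_l^2$ on the eigenspace where $J=(-1)^lq$, and
\[
M^r=\sum_{l\in\{0,1\}}\frac{\beta_l^{2r}}2\Big(I+(-1)^l\frac Jq\Big)=2\sqrt{ab}\,(a^2+b^2)\big(\alpha_0^rI+\alpha_1^rJ\big).
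\]
Both $\alpha_0^r$ and $\alpha_1^r$ are polynomials in $w$ and $q^2$, and hence in $w$. The right-hand side of \eqref{eq:geom} is now
\[
\sum_{r=0}^{m-1}\sum_{k,l\in\{0,1\}}\alpha_k^r(w)\,\alpha_l^r(z)\,J(w)^k\,V(w,z)\,\big(J(z)^T\big)^l ,
\]
and \eqref{eq:L4m} follows from \eqref{eq:Lall}, \eqref{eq:N} and Cauchy's formula.
\end{proof}

\subsection{Generating Function of $K^{-1}$}
The remaining step expresses the vector $(\ww^x)_{x\in\W}$ as a combination of the rows of $K$ plus a boundary term.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove \eqref{eq:corners}, whose first line is the definition of $L$. Let $\pi$ be the reflection in either of the lines $x_1=n$ and $x_2=n$. It preserves the colors and exchanges the two edge directions. As $n$ is even, it also exchanges the two weights. Hence $K(\pi y,\pi x)=\ii\,\overline{K'(y,x)}$, and so $K^{-1}(\pi x,\pi y)=-\ii\,\overline{(K')^{-1}(x,y)}$. By \eqref{eq:Lall}, $L(1,a,i,j)$ is a real multiple of $\ii^{i+j+1}$. Therefore
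\[
K^{-1}\big(\pi(2i+1,0),\pi(0,2j+1)\big)=\ii^{2i+2j+1}L(1,a,i,j).
\]
The two choices of $\pi$ give the second and third lines of \eqref{eq:corners}. The composition of the two reflections preserves $K$, which gives the fourth.

We turn to \eqref{eq:main}. At a black vertex $y$ of type $\eps$, the two edges on the right have weight $a^{1-\eps}$ and the two on the left have weight $a^\eps$. Summing over all four neighbors of $y$ in the infinite lattice, put
\begin{equation}\label{eq:sigma}
\sigma_y(w_1,w_2)=\sum_x\overline{\mathbb K(y,x)}\,\ww^x=\frac{\ww^y}{w_1w_2}\Big(a^{1-\eps}w_1^2(w_2^2-\ii)+a^\eps(1-\ii w_2^2)\Big).
\end{equation}
Let $x$ be a white vertex of type $\eps$. Its two lower edges have weight $a^\eps$ and its two upper edges have weight $a^{1-\eps}$. Its neighbors $x\pm e_1$ have type $1-\eps$, and $x\pm e_2$ have type $\eps$. Substituting \eqref{eq:sigma}, we find that the lower and upper neighbors contribute to $\sum_y\sigma_y\mathbb K(y,x)$ the amounts
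\begin{align*}
a^{\eps}(\sigma_{x-e_1}+\ii\sigma_{x-e_2})&=-s_{\eps,0}(w_1,w_2)\,\ww^x,\\
a^{1-\eps}(\sigma_{x+e_1}+\ii\sigma_{x+e_2})&=-w_2^{-2n}s_{\eps,2n}(w_1,w_2)\,\ww^x .
\end{align*}
These add up to $c_\partial(w_1,w_2)\ww^x$. Inside the diamond, the first contribution is missing exactly when $x_2=0$, and the second exactly when $x_2=2n$. So for $x\in\W$,
\begin{equation}\label{eq:left}
c_\partial(w_1,w_2)\,\ww^x=\sum_{y\in\B}\sigma_yK(y,x)-S_x,
\end{equation}
where $S_x(w_1,w_2)=s_{\eps(x),x_2}(w_1,w_2)w_1^{x_1}$ if $x_2\in\{0,2n\}$, and $S_x=0$ otherwise. Set $\tilde\sigma_x=\sigma_{\tau x}(b_2,b_1)$ and $\tilde S_y=S_{\tau y}(b_2,b_1)$. By \eqref{eq:tau}, the mirror image of \eqref{eq:left} is, for $y\in\B$,
\begin{equation}\label{eq:right}
c_\partial(b_1,b_2)\,\bb^y=\sum_{x\in\W}K(y,x)\tilde\sigma_x-\tilde S_y .
\end{equation}
Insert \eqref{eq:left} into the definition of $G$, and then insert \eqref{eq:right} into the term containing $S_x$. This gives
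\begin{align*}
c_\partial(w_1,w_2)\,G&=\sum_{y\in\B}\sigma_y\bb^y-\sum_{x\in\W,\,y\in\B}S_xK^{-1}(x,y)\bb^y\\
&=\sum_{y\in\B}\sigma_y\bb^y-\frac{\sum_{x\in\W}S_x\tilde\sigma_x}{c_\partial(b_1,b_2)}+\frac{\sum_{x\in\W,\,y\in\B}S_xK^{-1}(x,y)\tilde S_y}{c_\partial(b_1,b_2)} .
\end{align*}
The last term yields the double sum in \eqref{eq:main}. We finish by checking that the other two add up to $d(\ww,\bb)$.

The sum $\sum_y\sigma_y\bb^y$ has one term for each lattice edge with an endpoint in $\B$. The four edges around the face $(2i+1,2j+1)$ contribute
\[
c(i,j)\,(w_1b_1)^{2i}(w_2b_2)^{2j}\,w_1b_2\big(w_2^2+b_1^2-\ii(1+w_2^2b_1^2)\big),
\]
and summing over $0\le i,j<n$ gives $d_{\mathrm{faces}}$. The remaining edges leave the diamond from the vertices $(0,2j+1)$ and $(2n,2j+1)$, both of type $[j]_2$. By \eqref{eq:sigma}, they contribute
\[
(w_2b_2)^{2j}\,b_2\Big(a^{[j]_2}(1-\ii w_2^2)w_1^{-1}+a^{1-[j]_2}(w_2^2-\ii)w_1^{2n+1}b_1^{2n}\Big),
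\]
and summing over $0\le j<n$ gives $d_{\mathrm{out}}$. Finally, by \eqref{eq:sigma}, the term of $d_{\mathrm{sides}}$ indexed by $(\eps,k)$ is $S_x\tilde\sigma_x$ for $x=(2\eps+1,k)$. Translating $x$ by $(4,0)$ multiplies this by $w_1^4b_1^4$. Hence $\sum_xS_x\tilde\sigma_x=d_{\mathrm{sides}}f(w_1^4b_1^4)$.
\end{proof}

\appendix
\section{The Matrix $\mathbf N$}\label{app}

The proofs above use only the closed form \eqref{eq:N}. We expand it here for comparison with \cite[Appendix A]{CY}. From \eqref{eq:ph},
\[
\p_2(w)=\begin{pmatrix}1+w\\2a/b\end{pmatrix},\qquad
\p_3(w)=\begin{pmatrix}\big(a^2+(a^2+2b^2)w\big)/(ab)\\ \big(2a^2+b^2+b^2w\big)/b^2\end{pmatrix},
\]
and $h_2=4(a^2+b^2)/a$, $h_3=4(a^2+b^2)^2/(ab^2)$. The coefficients of $\p_s(w)\p_s(z)^T$ in $V$, for $s=0,1,2,3$, are therefore
\[
2b(a^2+b^2)^2,\qquad 2a^2b(a^2+b^2),\qquad a^2b(a^2+b^2),\qquad a^2b^3 .
\]
Adding the four terms gives the first column of $\mathbf N$:
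\begin{align*}
\mathbf N_{1,1}=V_{00}&=4b^5(1+wz)+a^2b^3(7+3w+3z+5wz)+2a^4b(2+w+z+wz),\\
\mathbf N_{2,1}=V_{01}&=2ab^4(1+w+wz)+a^3b^2(5+7w+z+wz)+4a^5(1+w),\\
\mathbf N_{3,1}=V_{10}&=2ab^4(1+z+wz)+a^3b^2(5+w+7z+wz)+4a^5(1+z),\\
\mathbf N_{4,1}=V_{11}&=a^2b^3(3+w+z+wz)+2a^4b(5+w+z)+8a^6b^{-1}.
\end{align*}
The second, third and fourth columns list the entries of $VJ(z)^T$, $J(w)V$ and $J(w)VJ(z)^T$ in the same order. For instance,
\begin{align*}
\mathbf N_{1,2}&=(a^2-b^2)z\,V_{00}-abz(1+z)\,V_{01}\\
&=-4b^7z(1+wz)-a^2b^5z(5+5w+5z+5wz+2wz^2)\\
&\quad-a^4b^3z(2+6w+5z+5wz+z^2+wz^2)-2a^6bz(w+z+wz).
\end{align*}
Multiplied out in this way, all sixteen entries agree with the table in \cite{CY}. In the arXiv version of that table, the entry $(1,4)$ is printed with the label $(1,3)$.

\begin{thebibliography}{99}

\bibitem{BB} T.~Berggren and A.~Borodin, \emph{Geometry of the doubly periodic Aztec dimer model}, arXiv:2306.07482.

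\bibitem{BBG} T.~Berggren, A.~Borodin and T.~George, \emph{Dimer models on astroidal zig-zag graphs}, arXiv:2605.03896.

\bibitem{BD} T.~Berggren and M.~Duits, \emph{Correlation functions for determinantal processes defined by infinite block Toeplitz minors}, Adv. Math. \textbf{356} (2019), 106766.

\bibitem{BdT} C.~Boutillier and B.~de Tili\`ere, \emph{Fock's dimer model on the Aztec diamond}, arXiv:2405.20284.

\bibitem{CD} S.~Chhita and M.~Duits, \emph{On the domino shuffle and matrix refactorizations}, arXiv:2208.01344.

\bibitem{CJ} S.~Chhita and K.~Johansson, \emph{Domino statistics of the two-periodic Aztec diamond}, Adv. Math. \textbf{294} (2016), 37--149.

\bibitem{CY} S.~Chhita and B.~Young, \emph{Coupling functions for domino tilings of Aztec diamonds}, Adv. Math. \textbf{259} (2014), 173--251; arXiv:1302.0615.

\bibitem{CEP} H.~Cohn, N.~Elkies and J.~Propp, \emph{Local statistics for random domino tilings of the Aztec diamond}, Duke Math. J. \textbf{85} (1996), 117--166.

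\bibitem{DK} M.~Duits and A.~B.~J.~Kuijlaars, \emph{The two periodic Aztec diamond and matrix valued orthogonal polynomials}, J. Eur. Math. Soc. \textbf{23} (2021); arXiv:1712.05636.

\bibitem{EKLP} N.~Elkies, G.~Kuperberg, M.~Larsen and J.~Propp, \emph{Alternating-sign matrices and domino tilings I, II}, J. Algebraic Combin. \textbf{1} (1992), 111--132 and 219--234.

\bibitem{Hel} H.~Helfgott, \emph{Edge effects on local statistics in lattice dimers: a study of the Aztec diamond (finite case)}, arXiv:math/0007136.

\bibitem{Kas} P.~W.~Kasteleyn, \emph{The statistics of dimers on a lattice I}, Physica \textbf{27} (1961), 1209--1225.

\bibitem{Ken97} R.~Kenyon, \emph{Local statistics of lattice dimers}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33} (1997), 591--618.

\bibitem{Ken00} R.~Kenyon, \emph{Conformal invariance of domino tiling}, Ann. Probab. \textbf{28} (2000), 759--795.

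\bibitem{KOS} R.~Kenyon, A.~Okounkov and S.~Sheffield, \emph{Dimers and amoebae}, Ann. of Math. \textbf{163} (2006), 1019--1056.

\bibitem{Kuo} E.~H.~Kuo, \emph{Applications of graphical condensation for enumerating matchings and tilings}, Theoret. Comput. Sci. \textbf{319} (2004), 29--57.

\end{thebibliography}

\end{document}
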